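\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\e}{{\rm e}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\large Stable non-singular Universes and complete wormholes
from the anomaly induced effective action}

\bigskip
{\bf Abstract}
\end{center}

{\small
We study global solutions of Einstein gravity with the anomaly induced
action of dilaton coupled scalars and spinors, in the large $N$ and
$s$-wave approximation. We prove that for $\Lambda>0$ there are
non-singular $S_1\times S_2$ Universes which contract from one four
dimensional de Sitter phase and expand into another. They are
non-linearly stable under inhomogeneous spherically symmetric
perturbations. For time-symmetric data with the Casimir energy of the
circle we find the exact threshold between bounce and collapse. The
previously known non-singular Kantowski-Sachs Universe is the threshold
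solution. For the standard sign of the quantum term, geodesically
complete static wormholes exist if and only if $\Lambda<0$. At
$\Lambda=0$ there are none for either sign, so the wormhole found
numerically in this model cannot be completed.
}

\bigskip

Whether quantum matter can remove the initial singularity, or keep a
wormhole open, is a question about global solutions of the semiclassical
equations. In general these equations are not known explicitly. Under
spherical symmetry the anomaly induced effective action gives a closed
model, whose applications were reviewed by Nojiri, Obregon and Odintsov
\cite{NOO}. They presented a wormhole obtained numerically on a finite
interval \cite{NOOO} and a non-singular Kantowski-Sachs (KS) Universe
\cite{NOOO2}. The two-sphere of that Universe has a fixed, precisely
tuned radius, so the expansion never becomes isotropic.

Other studies of this model have concentrated on two regimes.
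Perturbations of the Nariai space were treated linearly by Bousso and
Hawking \cite{BH} and numerically by Niemeyer and Bousso \cite{NB}.
Recently Shi, Turiaci and Wu \cite{STW} used a near-Nariai expansion to
trace anti-evaporation to a state with singular horizons. Static
solutions in the Boulware state were found to have a throat with a
singularity behind it \cite{Boul}. The idea that Casimir energy can
support a wormhole or a bounce is also well known. It appears in nearly
$AdS_2$ and nearly $dS_2$ gravity \cite{MQ,MTY}, in charged wormholes
\cite{MMP} and in cosmological models \cite{Cas}. To our knowledge,
these works do not decide whether the action of \cite{NOO} has an open
set of non-singular Universes, or any complete wormhole.

In this note we keep all terms of that action and expand neither in the
Newton constant nor around the Nariai space. We obtain the following
results.
\begin{enumerate}
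\item Complete, asymptotically anti-de Sitter wormholes exist for every
$\Lambda<0$. For $\Lambda=0$ there is no complete wormhole, whatever the
energy of the static state.
\item For $\Lambda>0$ there are complete KS Universes which become
isotropic in the past and in the future. For time-symmetric data in the
vacuum state we give a sharp criterion for such a bounce.
\item These Universes remain complete and asymptotically de Sitter under
all small spherically symmetric perturbations.
\end{enumerate}

We take $ds^2=g_{\mu\nu}dx^\mu dx^\nu+r^2d\Omega^2$ and write
$r=\e^{-\phi}=\e^\sigma$, $y=r^2$. For $N$ scalars and $M$ Majorana
spinors, $N+M>0$, the reduced action is
\begin{align}
\Gamma&=\frac{1}{16\pi G}\int d^2x\sqrt{-g}\,
\left[r^2(R-2\Lambda)+2(\nabla r)^2+2\right]+\epsilon W ,\label{act}\\
W&=-\frac1{8\pi}\int d^2x\sqrt{-g}\,\Big[\frac{N+M}{12}R\frac1\Delta R
-N(\nabla\phi)^2\Big(\frac1\Delta R-2\ln\tilde\mu^2\Big)\nonumber\\
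&\hspace{4cm}+\Big(N+\frac{2M}3\Big)\phi R\Big] .\nonumber
\end{align}
The standard relative sign, used in \cite{BH}, is $\epsilon=+1$. The
equations of \cite{NOO,NOOO,NOOO2}, where the Einstein term has the
opposite sign, correspond to $\epsilon=-1$. We keep both signs and put
\[
\alpha=\epsilon G\,\frac{N+M}3,\qquad
\beta=\epsilon G\Big(N+\frac{2M}3\Big),\qquad \gamma=\epsilon GN ,
\]
so that $2|\alpha|\le|\beta|$ and $|\gamma|\le|\beta|$. With auxiliary
fields $\psi$ and $\chi$, the Lagrangian of $16\pi G\,\Gamma$ is
\begin{equation}
(y+2\beta\sigma-\alpha\psi+\chi)R+\nabla\chi\cdot\nabla\psi
-\frac\alpha2(\nabla\psi)^2+2(y+\gamma\psi)(\nabla\sigma)^2+2-2\Lambda y .
\label{loc}
\end{equation}

We use the gauge $g_{\mu\nu}dx^\mu dx^\nu=\e^{2\rho}(-dt^2+dx^2)$ and,
throughout, the prescription $\Delta^{-1}R=-2\rho$ of
\cite{NOOO,NOOO2}. A rescaling of $t$ and $x$ absorbs $\ln\tilde\mu^2$
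into $\rho$, and then $\psi=-2\rho$. Subscripts $\pm$ denote
$\partial_\pm=\partial_t\pm\partial_x$. Define
\begin{gather*}
b=y+\beta,\qquad c=y-2\gamma\rho,\qquad D=b^2-\alpha c,\qquad
F=y+2\beta\sigma+2\alpha\rho,\\
K_{ij}=c\,\sigma_i\sigma_j+b(\sigma_i\rho_j+\rho_i\sigma_j)
+\alpha\rho_i\rho_j,\qquad U=\e^{2\rho}(\lambda y+k).
\end{gather*}
Then $\Gamma=-(8\pi G)^{-1}\int dt\,dx\,(K_{+-}+U)$ with
$(\lambda,k)=(\Lambda,-1)$. Its equations of motion give
\begin{align}
D\sigma_{+-}&=\Pi\,\e^{2\rho}-B\sigma_+\sigma_-
-\alpha\gamma(\rho_+\sigma_-+\rho_-\sigma_+),\label{es}\\
D\rho_{+-}&=J\e^{2\rho}+[c(2y+\gamma)-by]\sigma_+\sigma_-
+\gamma b(\rho_+\sigma_-+\rho_-\sigma_+),\label{er}
\end{align}
where
\[
\Pi=b(\lambda y+k)-\alpha\lambda y,\qquad
J=b\lambda y-c(\lambda y+k),\qquad B=b(2y+\gamma)-\alpha y .
\]
For $D\ne0$ this is a semilinear wave system, equivalent to the equations
for $\sigma$ and $\rho$. The other equations of (\ref{loc}) are
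$\chi_{+-}=2\gamma\sigma_+\sigma_-$ and the constraints
$\chi_{\pm\pm}=2K_{\pm\pm}-F_{\pm\pm}$. They are always compatible,
since on solutions $F_{+-}=2U-2\gamma\sigma_+\sigma_-$ and
$\partial_\mp K_{\pm\pm}=\partial_\pm U$. They only fix the harmonic part
of $\chi$, which describes the quantum state.

KS Universes depend on $t$ alone. Static solutions depend on $x$ alone
and obey the same ordinary equations with $(\lambda,k)=(-\Lambda,+1)$.
(A similar correspondence was used for vacuum solutions in \cite{AO}.) In
both cases we replace $\partial_\pm$ by a prime. With
$p=F'/2=b\sigma'+\alpha\rho'$ and $q=c\sigma'+b\rho'$, the equations and
their first integral are
\begin{gather}
p'=U-\gamma\sigma'^2,\qquad
q'=\lambda y\e^{2\rho}+y\sigma'(\sigma'+2\rho'),\label{pq}\\
c\sigma'^2+2b\sigma'\rho'+\alpha\rho'^2
=\frac{p^2-D\sigma'^2}{\alpha}=U+E .\label{en}
\end{gather}
From (\ref{es}) we also have
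\begin{equation}
(D\sigma')'=\Pi\e^{2\rho}+Q\sigma'^2,\quad D'=2Q\sigma'+2\gamma p,\quad
Q=b(2y-\gamma)-\alpha y .\label{div}
\end{equation}
The constant $E$ is $8\pi\epsilon G$ times the state dependent energy
density. It is the free constant $4Gt_0$ of \cite{NOOO2}. If $x$ has
period $L$, the Casimir density $-\pi(N+M)/6L^2$ gives the vacuum value
\begin{equation}
E=-\alpha(2\pi/L)^2 .\label{cas}
\end{equation}

Below $\tau$ is proper time or proper distance, a dot is
$d/d\tau$, and $h=\dot\sigma=\e^{-\rho}\sigma'$, $H=\dot\rho$. The letter
$C$ denotes positive constants. By {\it turning data} we mean
$\sigma'=\rho'=0$, $y=y_0$, $\rho=\rho_0$ at $\tau=0$. They give an even
solution with $E=-U(0)$.

The Nariai space is the KS solution with constant $y$, which requires
$\Pi=0$:
\begin{equation}
\Lambda y^2+[\Lambda(\beta-\alpha)-1]\,y-\beta=0 .\label{nar}
\end{equation}
For $\epsilon=-1$ the roots are those given in \cite{NOO}. For
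$\epsilon=+1$ and $\Lambda>0$ there is one positive root $y_N=r_N^2$. It
exceeds $1/\Lambda$, because $\Pi(1/\Lambda)=-\alpha$, and
$y_N\simeq1/\Lambda+\alpha$ for small $G$, in agreement with \cite{BH}.
With (\ref{cas}) the circle has radius $a_N\cosh(\tau/a_N)$, where
$a_N^2=\alpha/(\Lambda y_N-1)$.

To go beyond this solution we need three facts about large $r$. Where
$\sigma'\neq0$ we use $\sigma$ as the variable and put
\[
m=\frac{d\rho}{d\sigma},\quad u=\frac1{h^2},\quad \bar p=b+\alpha m,\quad
\bar q=c+bm,\quad \nu=\frac{\lambda y}{\lambda y+k}.
\]
Eqs.~(\ref{es}), (\ref{er}) and (\ref{en}) become
\begin{align}
D\frac{dm}{d\sigma}&=-(\lambda y+k)u\,(\bar q-\nu\bar p)
+(2y+\gamma)\bar q-(y-2\gamma m)\bar p,\label{em}\\
\frac{d\ln u}{d\sigma}&=2m-\frac2D(\Pi u-B-2\alpha\gamma m),\label{eu}\\
(\lambda y+k)u&=\bar q+m\bar p-E/\sigma'^2 .\label{ec}
\end{align}

{\it {\rm(I)} Let $\lambda\ge0$ and $E\le0$. Suppose that
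$\sigma\to\infty$ with $\sigma',D,U>0$ and $\rho\ge-C\sigma$, and that
$p>0$ wherever $m>0$. Then $m$ is bounded above at large $\sigma$ and
$\rho=O(\sigma)$.}

For large $y$ we have $0\le\nu\le2$. If moreover
$m\ge20(1+|\gamma\rho|/y)$, then $\bar q>0$ and
$\bar q-\nu\bar p\ge ym/2$. Hence (\ref{em}) and (\ref{ec}) give
\[
D\frac{dm}{d\sigma}\le-y\bar q\Big(\frac m2-3\Big)
-m\bar p\Big(\frac y2-2|\gamma|\Big)<0 .
\]
So, starting from a large $\sigma_1$, $m$ never exceeds the greater of
$m(\sigma_1)$ and the running maximum of $20(1+|\gamma\rho|/y)$. Let
$\hat\rho$ be the running maximum of $|\rho|$. Then $m\le C+\hat\rho/2$,
and with the lower bound on $\rho$ we get
$\hat\rho\le C\sigma+\frac12\int\hat\rho\,d\sigma$. By Gronwall's
inequality $\hat\rho=O(\e^{\sigma/2})$. Thus $\rho/y$ is bounded, $m$ is
bounded above, and (I) follows.

The second fact is a cosmic no-hair estimate for the full system
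(\ref{es}), (\ref{er}). It is obtained by integration along light rays,
as in the classical spherically symmetric theory \cite{CNO}. Where
$\sigma_\pm>0$ put $e_\pm=\sigma_\pm^{-1}\partial_\pm$, so that
$e_\pm\sigma=1$, and define
\begin{gather*}
z=\frac{\lambda\e^{2\rho}}{\sigma_+\sigma_-},\qquad
s=\frac{\sigma_{+-}}{\sigma_+\sigma_-},\qquad
w=\frac{\rho_{+-}}{\sigma_+\sigma_-},\\
m_\pm=e_\pm\rho,\qquad n_\pm=e_\pm m_\pm,\qquad
\theta_\pm=e_\pm\ln z+s-1 .
\end{gather*}
Let $X=(\theta_\pm,\,z-3,\,m_\pm-1,\,n_\pm)$, with the maximum norm.

{\it {\rm(II)} Let $\lambda>0$, $k=\pm1$, $\epsilon=\pm1$. There are
$\delta>0$ and $\sigma_*$ with the following property. Suppose that a
smooth solution has $\sigma=\sigma_1\ge\sigma_*$ on a closed spacelike
curve, and that $\sigma_\pm>0$, $|\rho|\le2\sigma_1$ and $|X|\le\delta$
there. Then it extends to all $\sigma\ge\sigma_1$, and
$X=O(\e^{-\sigma/2})$ uniformly.}

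By (\ref{es}) and (\ref{er}), $s=z-2+R_1$ and $w=1+R_2$, where the $R_i$
are affine in $z$ and $m_\pm$. For $|\rho|\le2\sigma$ their coefficients
are $O(\sigma\e^{-2\sigma})$, and so are the first derivatives of the
coefficients in $\sigma$ and $\rho$. For any $f$ we have
$e_-e_+f=f_{+-}/(\sigma_+\sigma_-)-s\,e_+f$. Together with
$e_\mp\ln\sigma_\pm=s$ this gives the exact equations
\begin{align*}
e_-\theta_+&=2w-s^2-s-s\theta_+-e_+s,\\
e_+z&=z(\theta_++1-s),\\
e_-m_+&=w-sm_+,\\
e_-n_+&=e_+w-m_+e_+s-2sn_++s(w-sm_+),
\end{align*}
and those with $+$ and $-$ exchanged. The system is closed, since $e_+s$
and $e_+w$ involve no derivatives other than $e_+\rho=m_+$, $e_+z$,
$e_+m_+=n_+$ and $e_+m_-=w-sm_-$. For $|X|\le1/2$, up to terms
$O(|X|^2+\sigma\e^{-2\sigma})$, it reads
\begin{equation}
\begin{aligned}
e_-\theta_+&=-4\theta_+,\\
e_+(z-3)&=-3(z-3)+3\theta_+,\\
e_-(m_+-1)&=-(m_+-1)-(z-3),\\
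e_-n_+&=-2n_++2(z-3)-3\theta_+-(m_+-1).
\end{aligned}\label{tri}
\end{equation}
This system is triangular and each damping rate is at least $1$.

Suppose that $|X|\le A\delta\,\e^{-(\sigma-\sigma_1)/2}$ on a slab
$\sigma_1\le\sigma\le\sigma_2$, where $A\delta\le1/2$. Then
$|m_\pm|\le3/2$, so $|\rho|\le2\sigma$ there. Choose $\sigma_*\ge1$ so
large that $\sigma_1\e^{-2\sigma_1}\le\delta$. Integrating (\ref{tri})
along the light rays, in the order written, we get
\[
|X|\le C_0(\delta+A^2\delta^2)\,\e^{-(\sigma-\sigma_1)/2},
\]
with $C_0\ge1$ independent of $A$, $\delta$, $\sigma_1$ and $\sigma_2$.
For $A=4C_0$ and $\delta=A^{-2}$ this improves the assumed bound by a
factor of two. Also $e_\mp\ln\sigma_\pm=s$ is bounded. So on each finite
slab $\sigma_\pm$, $1/\sigma_\pm$, $\rho_\pm$ and $1/D$ are bounded, and
the level curves of $\sigma$ are uniformly spacelike. Local existence for
semilinear wave equations continues the solution past any finite
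$\sigma_2$. This proves (II).

{\it For $(\lambda,k)=(\Lambda,-1)$ the spacetime in {\rm(II)} is future
causally geodesically complete, and its curvature tends uniformly to that
of de Sitter space.} To see this, put $h^2=-(\nabla\sigma)^2=\Lambda/z$,
so that $g(e_+,e_-)=-2/h^2$. The four dimensional curvature is determined
by
\begin{gather*}
R/2=wh^2,\qquad [1-(\nabla r)^2]/r^2=h^2+1/y,\\
r^{-1}\nabla\nabla r\,(e_+,e_-)=s+1,\qquad
r^{-1}\nabla\nabla r\,(e_\pm,e_\pm)=-\theta_\pm .
\end{gather*}
These tend to their values for constant curvature $\Lambda/3$. Now let a
future directed geodesic have tangent $V=V^+e_++V^-e_-+V_\perp$, with
$V_\perp$ along the sphere and $V^2=-\kappa^2\le0$. Then
$4V^+V^-=h^2(\kappa^2+V_\perp^2)$. The second derivative of $\sigma$ in
the affine parameter is its Hessian evaluated on $V$, namely
\[
-(1+\theta_+)(V^+)^2-(1+\theta_-)(V^-)^2+2sV^+V^--h^2V_\perp^2
\le h^2\kappa^2 .
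\]
Here we used $|\theta_\pm|\le1$ and $s\le2$. So $\sigma$ grows at most
quadratically. An inextendible causal geodesic leaves every compact slab,
and this takes infinite affine parameter.

{\it {\rm(III)} Let $\lambda>0$. Suppose that a KS or static solution has
$\sigma'>0$, $\sigma\to\infty$ and $-1/4\le m\le C$ at large $\sigma$.
Then $X\to0$, and}
\begin{equation}
r\sim C_1\e^{\tau\sqrt{\lambda/3}},\qquad
\e^\rho\sim C_2\,\e^{\tau\sqrt{\lambda/3}}\qquad(\tau\to\infty).
\label{asy}
\end{equation}

Indeed $\rho=O(\sigma)$ and $U\to\infty$, so (\ref{en}) gives
$z=1+2m+o(1)$. Therefore
\[
dm/d\sigma=w-sm=(1-m)(1+2m)+o(1).
\]
Since $m\ge-1/4$, we get $m\to1$, $z\to3$ and $s\to1$. Then
$\theta_\pm=2m-s-1$ and $n_\pm=w-sm$ tend to zero, and $\rho/\sigma\to1$.
By (II) the convergence is exponential. Integrating $d\rho/d\sigma=m$ and
$d\tau/d\sigma=\sqrt{z/\lambda}$ gives (\ref{asy}).

Our first application is to wormholes. We call a static solution a
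{\it complete wormhole} if $r\to\infty$ at both ends and its radial light
rays are complete, that is, if $\int\e^{2\rho}dx$ diverges at both ends.
Existence follows from a statement which also covers cosmology.

{\it There is a pure number $n_0$ such that, for $\lambda>0$, $k=\pm1$
and $\epsilon=\pm1$, all turning data with
\begin{equation}
\lambda y_0\ge4,\qquad y_0\ge n_0\,(|\beta|+|\gamma\rho_0|)\label{big}
\end{equation}
give a solution for all $\tau$. It has $D>0$, the radius increases with
$|\tau|$, and {\rm(\ref{asy})} holds.}

Put $\xi=(|\beta|+|\gamma\rho|)/y$. For $y\ge y_0$ we have
$4/5\le\nu\le4/3$. For small $\xi$ both $D$ and $\Pi$ are positive, so by
(\ref{es}) $\sigma'$ becomes positive and cannot return to zero. As
$\tau\to0$ we have $m\to J/\Pi=\nu-1+O(\xi)$, which lies inside the strip
$-1/4<m<2$. While $m$ is in the strip, $\xi$ does not increase. Also
$d\ln U/d\sigma=2(m+\nu)>0$, so $\omega=U/(U+E)$ exceeds $1$ and
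decreases. Eqs.~(\ref{em}) and (\ref{ec}) give
\[
\frac D{y^2}\frac{dm}{d\sigma}
=\omega\,[(1+2m)(\nu-1-m)+O(\xi)]+1+2m+O(\xi),
\]
with absolute constants in $O(\xi)$. At $m=-1/4$ the bracket is at least
$1/40+O(\xi)$, so the right side is positive. At $m=2$ the right side is
at most $-25/3+5+O(\xi)<0$. For large $n_0$ the strip is therefore
invariant. In it
\[
h^2=\frac{\lambda y+k}{\omega y\,[1+2m+O(\xi)]}
\]
is bounded above, and it is bounded below away from $\tau=0$. So the
solution exists for all $\tau$, $\sigma\to\infty$, and (III) applies.

For $k=+1$ we obtain $ds^2=-\e^{2\rho}dt^2+d\tau^2+r^2d\Omega^2$ with a
single throat, no horizon and two anti-de Sitter ends. Since $\e^\rho$
and $r$ are bounded below, conservation of energy and angular momentum
bounds the rate of change of $\tau$ along any geodesic. Hence all
geodesics are complete. The negative cosmological constant cannot be
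removed:

{\it For $\Lambda=0$ there is no complete wormhole, for any $E$ and
either $\epsilon$. For $\epsilon=+1$ there is none with $\Lambda>0$.}

Suppose that one exists. If $\epsilon=+1$ and $\Lambda>0$, then
$p'\le-\e^{2\rho}$ at large $r$, so $F'=2p\to-\infty$. But
$\e^{2\rho}\le\e^{F/\alpha}$ there, so $\int\e^{2\rho}dx$ converges, a
contradiction. From now on $\Lambda=0$, so $U=\e^{2\rho}$ and $\Pi=b$.

Let first $E\ge0$, which includes the Boulware state studied in
\cite{Boul}. For $\epsilon=-1$, Eq.~(\ref{en}) forbids $\sigma'=0$, so
there is no throat. For $\epsilon=+1$, at the minimum of $r$ we have
$D\sigma''=b\e^{2\rho}$, so $D>0$ and $\sigma''>0$. By (\ref{en})
$p\ne0$ there, and we orient $x$ so that $p<0$. The inequalities $p<0$,
$\sigma'>0$, $D>0$ then persist to the right. The first does so because
$p^2\ge\alpha\e^{2\rho}$ while $D\ge0$. The second does so because
$D\sigma''>0$ at a zero of $\sigma'$. At a first zero of $D$,
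Eq.~(\ref{div}) would give
\[
D'\sigma'=2b\e^{2\rho}-2\gamma p\sigma'>0,
\]
which is impossible. Thus $F$ decreases, $\e^\rho\le C|F'|$ and
$\e^\rho\le C\e^{F/2\alpha}$. Again $\int\e^{2\rho}dx$ converges.

Let now $E<0$. Without the anomaly terms this is Hayward's ghost
radiation model \cite{Hay}, which can be solved explicitly. In the full
model we show in four steps that even one complete end is impossible.

First, $D>0$ and $\sigma'>0$ far along the end. For $\epsilon=-1$ we have
$p'\ge\e^{2\rho}$, so $p\to\infty$ and (\ref{en}) gives $D\sigma'^2>0$.
For $\epsilon=+1$, $D\le0$ at large $y$ would force $\rho$ to be so
negative that $U+E<0$, contrary to (\ref{en}). Then $\sigma''>0$ at every
zero of $\sigma'$. In both cases $r\to\infty$ fixes the sign of
$\sigma'$.

Second, $\rho\ge-C\sigma$. For $\epsilon=+1$, suppose that $q<0$ and
$\rho\le0$ at a point with large $y$. Then $m<-c/b<-1/2$, so by
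(\ref{pq}) both $q$ and $\rho$ keep decreasing. Hence
\[
(b\e^{2\rho})'=2\e^{2\rho}(q+2\gamma\rho\sigma')\le-C\e^{2\rho},
\]
which contradicts completeness. Thus $m\ge-1-2\gamma|\rho|/y$ wherever
$\rho\le0$, and Gronwall's inequality gives the bound. For $\epsilon=-1$,
take $y$ large and $\rho\le\rho_*$, with $\rho_*$ fixed and sufficiently
negative. At $m=-2$ we have $\bar q<0$ and
\[
u=\frac{\e^{2\rho}(c-4b+4\alpha)}{\e^{2\rho}+E}\le\frac y2 ,
\]
so $dm/d\sigma<0$ by (\ref{em}). The region $m\le-2$, $\rho\le\rho_*$ is
therefore invariant. In it $\e^{2\rho}\le Cy^{-2}$, and $p\ge1$ gives
$\int\e^{2\rho}dx\le\int\e^{2\rho}(b\,d\sigma+\alpha\,d\rho)<\infty$. So
a complete end avoids this region, and $\rho\ge-2\sigma-C$.

Third, $m$ and $j=u/y=\dot r^{-2}$ are bounded. By (I), $m$ is bounded
above and $\rho=O(\sigma)$. Then (\ref{eu}) shows that $j$ decreases
whenever it is large, so $j$ is bounded. For $m$ in a bounded range,
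Eqs.~(\ref{em})--(\ref{ec}) read, up to terms $O(\sigma/y)$,
\begin{equation}
\frac{dm}{d\sigma}=1+2m-j(1+m),\quad
\frac{d\ln j}{d\sigma}=2(1+m-j),\quad
j=1+2m+\frac{|E|}{P^2},\label{red}
\end{equation}
where $P=r'=\e^\rho/\sqrt j$. For small fixed $\eta>0$ and large $y$,
$dm/d\sigma<0$ at $m=-1-\eta$. If $m$ were ever below this value it would
stay there, and $\int\e^{2\rho}dx=\int\e^\rho\sqrt j\,dr$ would converge.
So $m$ is bounded below.

Fourth, put $Z=(1+2m)P$. From (\ref{red}),
\[
\frac{dZ}{d\sigma}=-\frac{|E|}P+O\Big(\frac{P\sigma}y\Big),\qquad
\frac{dP}{d\sigma}=Z-P+\frac{|E|}P+O\Big(\frac{P\sigma}y\Big).
\]
The first equation gives $Z\le C+C\int(P\sigma/y)\,d\sigma$. By the
second, $P$ decreases whenever $P>2\max(Z,0)+C$, so $P$ obeys a bound of
the same form. Since $\int(\sigma/y)\,d\sigma<\infty$, Gronwall's
inequality shows that $P$ is bounded, and hence so is $Z$. But the first
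equation then gives $Z\to-\infty$. This contradiction ends the proof.

The numerical wormhole of \cite{NOO,NOOO} has $\epsilon=-1$, $\Lambda=0$
and turning data, so $E<0$. It describes a throat, but it cannot be
continued to a complete wormhole.

Our second application is to the initial singularity. For $k=-1$, the
data (\ref{big}) already give complete KS Universes for either
$\epsilon$, if $E$ is left free as in \cite{NOOO2}. The bounce is a
quantum effect. For $\alpha=\beta=\gamma=E=0$, Eqs.~(\ref{pq}) and
(\ref{en}) give $(\e^{-2\rho}r')'=0$, and $r'$ cannot change sign.

For $\epsilon=+1$ there is a sharp result, and $E$ can be fixed to its
vacuum value. For turning data, (\ref{cas}) says that $\Lambda r_0^2>1$
and that the circle has the proper radius
\begin{equation}
a_0=\frac{L\e^{\rho_0}}{2\pi}=\sqrt{\frac{G(N+M)}{3(\Lambda r_0^2-1)}}\ .
\label{a0}
\end{equation}
We assume $2\gamma\rho_0\ge-\beta$, that is, $c\le b$ initially. This is
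no restriction for $N=0$. For $N>0$ it holds whenever $\rho_0\ge0$. If
$x$ has period $2\pi$ before the rescaling, then
$\rho_0=\ln(\tilde\mu^2a_0)$, so it is enough that $a_0$ exceed the
renormalization length.

{\it Let $\epsilon=+1$, and let $G$, $\Lambda$ and $N+M$ have any
positive values. Take turning data with $\Lambda r_0^2>1$ and
$2\gamma\rho_0\ge-\beta$.
\begin{itemize}
\item[\rm(a)] If $r_0>r_N$, that is $a_0<a_N$, both radii increase with
$|\tau|$ and obey {\rm(\ref{asy})}. The Universe is causally geodesically
complete, has bounded curvature, and tends to de Sitter space in the past
and in the future.
\item[\rm(b)] If $r_0=r_N$, it is the Nariai space.
\item[\rm(c)] If $r_0<r_N$, then $r$ decreases to zero as $|\tau|$ grows,
and the Universe is null geodesically incomplete in both directions.
\end{itemize}}

Case (b) follows from uniqueness. For the other cases, note that $\Pi$
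has the sign of $y-y_N$, and that $D\ge b(b-\alpha)\ge\beta^2/2$ as long
as $c\le b$. We first show that $c\le b$ persists and that $r$ is
monotonic for $\tau>0$.

In case (a), $\Pi>0$ and $J\ge b>0$ initially, so for small $\tau>0$
\begin{equation}
0<h<\sqrt{\Lambda/2},\qquad H>0 .\label{inv}
\end{equation}
While (\ref{inv}) holds, $c-b=-\beta-2\gamma\rho$ does not increase, and
$U+E>0$. Eq.~(\ref{es}) reads $D\dot h=\Pi-Bh^2-(D+2\alpha\gamma)Hh$.
Since $0<\Pi<\Lambda B/2$, $h$ can reach neither end of its interval. At
a first zero of $H$, Eq.~(\ref{en}) would give $c>0$, and (\ref{er})
would give
\[
D\dot H=by(\Lambda-h^2)+c\,[1-\Lambda y+(2y+\gamma)h^2].
\]
This is linear in $c$. It is positive at $c=0$ and equals
$b[1+(y+\gamma)h^2]>0$ at $c=b$. So $\dot H>0$, which is impossible at a
first zero. Thus (\ref{inv}) persists.

In case (c), $\sigma''<0$ and $p'>0$ initially, so for small $\tau>0$
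\begin{equation}
\sigma'<0,\qquad Y\equiv p-\sqrt D\,\sigma'>0 .\label{inv2}
\end{equation}
The second inequality means $\rho'>c|\sigma'|/(b+\sqrt D)$. So $\rho$
increases whenever $c\ge0$, and $c\le b$ is preserved. The derivative
$\sigma'$ cannot return to zero, because $\Pi<0$. Suppose that $Y$ has a
first zero. Near it $p+\sqrt D\sigma'<0$, so
$\alpha(U+E)=Y(p+\sqrt D\sigma')$ reaches zero from below. At that point
$U=-E>0$ and $U'\ge0$. But $U>0$ implies $\nu>1$, while $Y=0$ and
$c\le b$ imply $\rho'<|\sigma'|$. Hence $U'=2U(\rho'-\nu|\sigma'|)<0$, a
contradiction. Thus (\ref{inv2}) persists.

Next, in both cases $\sigma$ is unbounded on the maximal interval of
existence. Suppose it is bounded, and put $v=D|h|$. Then $|\Pi|$ has a
positive lower bound. Eq.~(\ref{en}) with $E<0$ gives $|H|\le C(1+v)$,
and (\ref{div}) gives
\begin{equation}
\dot v=|\Pi|\pm Qh^2-Hv\ \ge\ |\Pi|-Cv-Cv^2 .\label{ev}
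\end{equation}
So $v$ has a positive lower bound away from $\tau=0$. There
$|m|=D|H|/v\le CD$, and hence $|dD/d\sigma|\le CD$. It follows that $D$,
$m$ and $\rho$ are bounded. Then $|h|=v/D$ is bounded below, so the
interval of $\tau$ is finite. The equality in (\ref{ev}) now gives
$\dot v\le C+C|h|v$, and $\int|h|\,d\tau<\infty$, so $v$ is bounded. The
solution could then be continued, a contradiction.

In case (a) we therefore have $\sigma\to\infty$ with $m>0$. By (I), $m$
is bounded at large $\sigma$. Statement (a) now follows from (III) and
(II).

In case (c) we have $r\to0$. Light rays along the circle and along the
sphere have affine parameters $\int\e^\rho d\tau$ and $\int r\,d\tau$.
Suppose that the first diverges. At late times $\dot p\le-\e^\rho/2$, so
$p\to-\infty$ and $F$ is bounded above. This gives $\rho\le C|\sigma|$
and $D\le C|\sigma|$. By (\ref{en}), $Dh^2\ge\alpha/2$ at late times.
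Hence
\[
\int r\,d\tau\le C\int\e^{\sigma}\sqrt{|\sigma|}\,|d\sigma|<\infty .
\]
So one of the two families is incomplete, which proves (c).

The Universe with constant $r$ thus separates bounces from singular
Universes. The bounces themselves need neither homogeneity nor time
symmetry:

{\it Take any KS Universe of case {\rm(a)}, or any with data
{\rm(\ref{big})} and $\epsilon=\pm1$, on a circle of length $L$. All
smooth periodic data $(\sigma,\rho;\partial_t\sigma,\partial_t\rho)$ at
$t=0$ which are sufficiently close to its data in $C^2\times C^1$ give a
causally geodesically complete spacetime. Its curvature tends uniformly
to that of de Sitter space in the past and in the future.}

By (III) there is a time $t_1$ at which the unperturbed solution has
$\sigma=\sigma_1\ge\sigma_*$, $\sigma'>0$, $|\rho|<2\sigma_1$ and
$|X|<\delta$. We have shown that $D>0$ along this solution. So on a
compact time interval with $[0,t_1]$ in its interior, solutions of the
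semilinear system (\ref{es}), (\ref{er}) exist for nearby data and depend
continuously on them in $C^2$. For the perturbed solution the level set
$\sigma=\sigma_1$ near $t=t_1$ is then a closed spacelike curve. Since
$X$ contains at most second derivatives, the hypotheses of (II) hold on
it. This gives completeness and the de Sitter limit to the future, and
reversing $t$ gives them to the past. No constraint was imposed on the
perturbed data. The statement therefore covers small changes of the
quantum state, as well as perturbations which leave it fixed.

We have shown that the anomaly induced action has an open set of
inhomogeneous, singularity free Universes which become isotropic, and
that for the standard sign it has complete wormholes exactly when
$\Lambda<0$. These are exact statements about the model (\ref{act}) with
$\Delta^{-1}R=-2\rho$. They do not control higher partial waves,
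non-spherical perturbations, or the conformally invariant terms omitted
from $W$. For the wormholes $E$ is a free constant, as in \cite{NOOO}. We
have not derived it from boundary conditions or studied their stability,
and the case $\epsilon=-1$, $\Lambda>0$ remains open. It would also be
interesting to find the inhomogeneous form of the threshold $r_0=r_N$,
near which expanding regions and black holes should coexist \cite{NB}.

\end{document}
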